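# Transverse instability of electron holes in a Maxwellian plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electron holes are solitary Bernstein–Greene–Kruskal waves of the Vlasov–Poisson system. Simulations going back to 1969 show that planar holes break up in more than one space dimension. We prove that they are linearly unstable to long transverse waves, although the surrounding Maxwellian plasma is stable. The result covers every standing hole, whatever its amplitude and its $C^1$ trapped distribution. At every admissible speed, it covers all holes with a monotone trapped distribution whose potential does not exceed the electron temperature, and larger ones under a condition on the profile.

The unstable eigenvalue comes from the Jordan chain generated by translation, which is embedded in the essential spectrum. We describe its breakup by a normal form, a monotone symmetric operator pencil, and prove that this pencil has a positive root. For standing holes the growth rate is explicit to leading order.

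## 1. Introduction

This paper concerns the stability of planar solitary waves of the Vlasov–Poisson system

$$
\tilde f_t+v\tilde f_x+w\tilde f_y+\tilde\phi_x\tilde f_v+\tilde\phi_y\tilde f_w=0,\qquad \Delta\tilde\phi=\iint\tilde f\,dv\,dw-1 \tag{1}
$$

to perturbations in the transverse direction $y$. Here $\tilde f$ is the electron distribution, and the ions form a fixed background. The Debye length, thermal speed and temperature of the ambient plasma equal one. The results carry over to three dimensions on multiplying by a Maxwellian in the third velocity.

The one-dimensional traveling waves of (1) were found by Bernstein, Greene and Kruskal [1]. A solitary wave with positive potential is sustained by a deficit of trapped electrons and is called an electron hole. We refer to [10, 18] for the physics and to [19] for existence theory. Morse and Nielson [14] observed numerically that holes persist in one dimension but not in two or three. Schamel [17] predicted a transverse instability from a truncation of the eigenvalue problem, and Muschietti, Roth, Carlson and Ergun [15] studied it by simulation. The closest work to ours is that of Hutchinson [9]. He takes the perturbed potential to be a rigid shift of the hole and solves the resulting force balance, which identifies the mechanism and gives growth rates in agreement with simulation. These calculations do not prove that an eigenvalue exists.

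The rigorous stability theory is mostly one-dimensional and periodic. Guo and Strauss [5] and Lin [12, 13] proved instability of periodic waves, and Guo and Lin [4] constructed waves that are linearly stable to co-periodic perturbations. See also [16, 20] and the account of recent work in [21, §1.6]. For solitary waves, Guo and Strauss [6] proved instability when the plasma at infinity is itself unstable. We know of no earlier proof of instability for a hole in a Maxwellian plasma.

Our approach is the one Leisman, Bronski, Johnson and Marangell [11] use for periodic Schrödinger waves. One computes the generalized kernel forced by symmetry and follows its breakup under long-wave perturbations. The outcome is Theorem 1 below.

Throughout, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathbb R)$, and potentials are real valued. Calligraphic letters denote operators, and $\mathcal H[\psi]$ is the quadratic form of $\mathcal H$. The index of a form is the largest dimension of a subspace on which it is negative definite.

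### 1.1. Translation symmetry and the Jordan chain at the origin

We begin with a formal overview. At transverse wavenumber $k=0$, translating the wave gives a null vector of the linearization, and changing its speed gives a generalized null vector. In [11] such a chain breaks into eigenvalues $\lambda\approx\nu k$, where $\nu$ is a root of a quadratic matrix pencil.

That theory requires a compact resolvent. For (1), zero lies in the essential spectrum, and every closed particle orbit carries a conserved quantity. These quantities stream in $y$ at a rate comparable to $\lambda$, so they remain in the reduced problem. The normal form turns out to be

$$
\lambda^2\left(M+\langle b,\mathcal H^{-1}b\rangle\right)-k^2S=0,
$$

where the operator $\mathcal H$ itself depends on $\lambda/k$. The term containing $b$ accounts for the deformation of an accelerating hole, and it vanishes when the hole is at rest. We will justify this reduction, show that $M$ and $S$ are always positive, and control the sign of $\mathcal H$.

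### 1.2. Electron holes

Let $g(v)=(2\pi)^{-1/2}e^{-v^2/2}$. In the frame of a hole of speed $c$, the ambient distribution is $F(u)g(w)$ with $F(u)=g(u+c)$. Write $\bar F$ for the even part of $F$, and set

$$
\Lambda(u)=-\frac{\bar F'(u)}{u}=\bar F(u)\Big(1-\frac{c\tanh cu}{u}\Big),\qquad \kappa^2=\int\Lambda\,du,\qquad \chi(\zeta)=\int_0^\infty re^{-\zeta r-r^2/2}dr. \tag{2}
$$

Since $\int F'e^{-iur}du=ire^{icr-r^2/2}$, we have for $t>0$

$$
\operatorname{Re}\chi(t-ic)=\int\Lambda(u)\frac{u^2}{t^2+u^2}\,du. \tag{3}
$$

Letting $t\to0$ gives $\kappa^2=1-ce^{-c^2/2}\int_0^ce^{r^2/2}dr$. The derivative of $c^{-1}e^{c^2/2}\kappa^2$ is $-c^{-2}e^{c^2/2}$. Hence $\kappa^2>0$ exactly when $|c|<c_*$, where $c_*\approx1.307$ is the classical speed limit for holes [18].

**Definition 1.** An *electron hole* of speed $|c|<c_*$ and amplitude $\phi_0$ consists of

- an even $C^2$ potential $\phi$ with $\phi(0)=\phi_0$, $\phi'<0$ on $(0,\infty)$ and $\phi(\infty)=0$;
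- a trapped distribution $\mu\in C^1[-\phi_0,0]$ with $\mu\ge0$ and $\mu(0)=F(0)$.

They must satisfy $\phi''=\int f\,dv-1$, where $e=v^2/2-\phi(x)$ and

$$
f(x,v)=\mu(e)\quad(e\le0),\qquad f(x,v)=F(u),\quad u=\operatorname{sgn}(v)\sqrt{2e}\quad(e>0).
$$

Then $(f(x,v)g(w),\phi(x))$ is a steady solution of (1). We set $u=0$ where $e\le 0$. We write $f_e=v^{-1}\partial_vf$, which equals $\mu'(e)$ for $e<0$ and $F'(u)/u$ for $e>0$.

For $e>0$ we have $dv=s\,du$, where $s=u/v=|u|/\sqrt{u^2+2\phi}$. Define the following functions of $\phi$:

$$
q=\int F(1-s)\,du,\qquad V=\int\Lambda s\,du,\qquad n_t=\int_{e<0}\mu\,dv,\qquad n=\int f\,dv=1-q+n_t.
$$

On differentiating $n$, the boundary terms at $e=0$ cancel because $\mu(0)=F(0)$. This leaves

$$
n'(\phi)=-\int f_e\,dv=V-\int_{e<0}\mu'\,dv. \tag{4}
$$

Thus $n\in C^1[0,\phi_0]$, $n(0)=1$ and $n'(0)=\kappa^2$. From $\phi''=n(\phi)-1$ it follows that $\phi''(0)<0$, that $\phi$ and $\phi'$ decay exponentially, and that $\phi'/\phi$ and $\phi''/\phi'$ tend to $-\kappa$ as $x\to\infty$. The kernel of

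$$
\mathcal L=-\partial_x^2+n'(\phi)
$$

is spanned by $\phi'$.

*Remark 1.* The standard examples are Schamel's [18], with $\mu(e)=F(0)\exp(\vartheta e)$ and $\vartheta>0$. They give holes of amplitude less than one at every speed $|c|<c_*$. Indeed, $W(\phi)=\int_0^\phi(n-1)$ is positive for small $\phi$, while $W(1)<0$ for large $\vartheta$. Since $\partial_\vartheta W<0$, Sard's theorem shows that the first zero of $W$ is simple for almost every such $\vartheta$.

**Lemma 1.** *Let $|c|<c_*$.*

1. *If $j\ge0$ is even, bounded and strictly increasing in $|u|$, then $\int\Lambda j\,du>0$.*
2. *For all $\phi>0$ we have $V>0$, $(\sqrt\phi\,V)'>0$, and*
$$q-2\phi q'=\int\Lambda u^2(1-s)\,du>0.$$
*Moreover $K=V+q$ is concave and nondecreasing.*
3. *If $\operatorname{Re}\zeta\ge0$ and $|\operatorname{Im}\zeta|<c_*$, then $\operatorname{Re}\chi(\zeta)>0$.*

*Proof.* By (2) there is $u_0\ge0$ such that $\Lambda<0$ for $|u|<u_0$ and $\Lambda>0$ for $|u|>u_0$. Hence $\int\Lambda j>j(u_0)\kappa^2\ge0$.

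For part 2, apply this to $j=s$, to $j=s+2\phi\,\partial_\phi s=s^3$, and to $j=u^2(1-s)=2\phi s^2/(1+s)$. The identity for $q$ follows from $2\phi\,\partial_\phi s=-u\,\partial_us$ and an integration by parts. Finally,

$$K=1-\int\bar F\,\frac{c\tanh cu}{u}\,s\,du,$$

and $s$ is convex and decreasing in $\phi$.

Part 3 follows from part 1 and (3), applied with speed $-\operatorname{Im}\zeta$. When $\operatorname{Re}\zeta=0$ it is the statement $\kappa^2>0$. ∎

### 1.3. Linearization and the dispersion operator

Let $\mathcal D=v\partial_x+\phi'\partial_v$, and let $\Phi_t$ be its flow. A perturbation $e^{\lambda t+iky}(h(x,v,w),\psi(x))$ solves the linearization of (1) if

$$
(\lambda+ikw+\mathcal D)h=-g(w)\,(f_e\,v\psi'-ikwf\psi),\qquad \psi''-k^2\psi=\iint h\,dv\,dw. \tag{5}
$$

A *growing mode* is a distributional solution of (5) with $\lambda>0$, $0\ne\psi\in H^2(\mathbb R)$ and $h\in L^2_xL^1_{v,w}$.

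Put $d=v-u$, so that $\mathcal Dd=\phi'$. The coefficients of the normal form are

$$
\begin{gathered}
M=\iint f_e\,d^2\,dx\,dv,\qquad S=M+\iint f\,d^2\,dx\,dv-\|\phi'\|^2,\\
b(x)=\int f_e\,d\;dv=\int F'(u)(1-s)\,du.
\end{gathered} \tag{6}
$$

Appendix B shows that $S>M>0$ for every hole.

**Theorem 1.** *Suppose that an electron hole satisfies at least one of the following conditions:*

- *(a) $c=0$, or $c^2\iint_{e<0}\mu^{-1}dx\,dv<2\pi M$;*
- *(b) $\mu'+\mu\ge0$ and $\phi_0\le1$;*
- *(c) $\mu'\ge0$, and $-\phi'/(x\phi)$ is nonincreasing on $(0,\infty)$.*

*Then there are $\nu,k_0>0$ such that for every $0<k<k_0$ the system (5) has a growing mode, with*

$$\lambda=\nu k+o(k)\qquad(k\to0).$$

*In cases (b) and (c) one can take $\nu^2\le S/M$. If $c=0$ one can take*

$$
\nu^2=\frac SM=\frac{\int(\phi-\frac12\phi'^2)\,dx}{\int(q-2\phi q')\,dx}>1. \tag{7}
$$

To prove the theorem we first eliminate $h$ by integrating along trajectories, as in [5, 12]:

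$$
h=-g(w)\int_0^\infty e^{-(\lambda+ikw)t}\,(f_e\,v\psi'-ikwf\psi)\circ\Phi_{-t}\,dt. \tag{8}
$$

Write $\lambda=k\nu$. For a function $p(x,v)$, define

$$
\mathcal T^\gamma p=\int_0^\infty\gamma(r)\,p\circ\Phi_{-r/k}\,dr,\qquad G(r)=e^{-\nu r-r^2/2},\qquad \alpha=-G',\qquad \beta=rG.
$$

Then $\int_0^\infty\alpha=1$ and $\int_0^\infty\beta=\chi(\nu)$. Integration by parts gives

$$
\mathcal T^\gamma\mathcal Dp=k\big(\gamma(0)p+\mathcal T^{\gamma'}p\big). \tag{9}
$$

After the Gaussian integral in $w$ is carried out, Poisson's equation becomes $\mathcal A\psi=0$, where

$$
\begin{aligned}
\mathcal A(k,\nu)\psi&=-\psi''+k^2\psi+\int\big(f\,\mathcal T^\beta\psi-k^{-1}f_e\,\mathcal T^G(v\psi')\big)\,dv\\
&=\mathcal L\psi+k^2\psi+\int\big(f_e\,\mathcal T^\alpha\psi+f\,\mathcal T^\beta\psi\big)\,dv.
\end{aligned} \tag{10}
$$

Let $\mathcal R\psi(x)=\psi(-x)$. The following is proved in Appendix A.

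**Lemma 2.** *For $k,\nu>0$, the operator $\mathcal A+\partial_x^2:H^1\to L^2$ is bounded and norm continuous in $\nu$. The form $\langle\mathcal R\tilde\psi,\mathcal A\psi\rangle$ is symmetric on $H^1$. Every nonzero $\psi\in H^1$ with $\mathcal A\psi=0$ gives, through (8), a growing mode with $\lambda=k\nu$.*

## 2. Transverse Stability Results

### 2.1. Perturbation of an embedded Jordan chain

The following proposition takes the place of [11, Proposition 1]. It asks only for strong convergence on a dense set, because the ambient plasma prevents $\mathcal A$ from converging in norm as $k\to0$.

**Proposition 1.** *Let $X$ be a real Hilbert space with a symmetric involution $\mathcal R$. For small $k\ge0$ and $\nu$ near $\nu_*$, let $\mathcal B_k(\nu)$ be bounded operators on $X$, norm continuous in $\nu$, with $\mathcal R\mathcal B_k(\nu)$ symmetric. Assume:*

1. *There are $\delta>0$ and a norm continuous family of compact operators $\mathcal K(\nu)$ such that $(\mathbf z,(\mathcal B_k-\mathcal K)\mathbf z)_X\ge\delta\|\mathbf z\|_X^2$.*
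2. *For $\mathbf z$ in a dense set, $\mathcal B_k(\nu)\mathbf z\to\mathcal B_0(\nu)\mathbf z$ as $k\to0$, uniformly in $\nu$.*
3. *$\mathcal B_0$ is $C^1$, the space $N=\ker\mathcal B_0(\nu_*)$ is nontrivial, and $\mathcal R\mathcal B_0'(\nu_*)$ is negative definite on $N$.*

*Then for every small $k>0$ there is $\nu_k$ with $\ker\mathcal B_k(\nu_k)\ne0$, and $\nu_k\to\nu_*$.*

*Proof.* By the Lax–Milgram theorem, $\mathcal C_k=\mathcal B_k-\mathcal K$ is invertible and $\|\mathcal C_k^{-1}\|\le1/\delta$. In particular $N$ is finite dimensional. Let $\Pi$ be the orthogonal projection onto it.

Let $(k,\nu')\to(0,\nu)$. For $\mathbf z$ in the dense set,

$$\mathcal C_k(\nu')^{-1}\mathcal C_0(\nu)\mathbf z-\mathbf z=\mathcal C_k(\nu')^{-1}\big(\mathcal C_0(\nu)-\mathcal C_k(\nu')\big)\mathbf z\to0.$$

Hence $\mathcal C_k(\nu')^{-1}\to\mathcal C_0(\nu)^{-1}$ strongly. Consider the symmetric operators

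$$\mathcal E_k=\mathcal R\mathcal B_k+\Pi=\mathcal R\,\mathcal C_k\big(I+\mathcal C_k^{-1}(\mathcal K+\mathcal R\Pi)\big).$$

The last factor converges in norm, since $\mathcal K+\mathcal R\Pi$ is compact. The operator $\mathcal E_0(\nu_*)$ is injective by symmetry, so it is invertible by the Fredholm alternative. Therefore $\mathcal E_k(\nu)$ is invertible for $(k,\nu)$ near $(0,\nu_*)$, and $\mathcal E_k(\nu)^{-1}\to\mathcal E_0(\nu)^{-1}$ strongly.

Define symmetric matrices on $N$ by

$$\mathbf M_k(\nu)=I-\Pi\,\mathcal E_k(\nu)^{-1}\Pi.$$

They are continuous in $\nu$ and converge to $\mathbf M_0(\nu)$. If $\mathbf M_k\mathbf z=0$ with $\mathbf z\neq0$, then $\mathcal E_k^{-1}\mathbf z$ is a nonzero null vector of $\mathcal B_k$.

Since $\mathcal E_0(\nu_*)$ is the identity on $N$,

$$\mathbf M_0(\nu_*)=0,\qquad \mathbf M_0'(\nu_*)=\Pi\,\mathcal R\mathcal B_0'(\nu_*)\,\Pi<0.$$

Fix a small $\epsilon>0$. For all small $k$, the matrix $\mathbf M_k$ is positive definite at $\nu_*-\epsilon$ and negative definite at $\nu_*+\epsilon$. Its lowest eigenvalue therefore vanishes in between. ∎

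### 2.2. Evaluation of the long-wave limit

Let $\mathcal P$ be the time average over the closed orbits ($e<0$), and set $\mathcal P=0$ on the open orbits ($e>0$). Define

$$
\mathcal H_\theta\psi=\mathcal L\psi+\int_{e<0}(\mu'+\theta\mu)\,\mathcal P\psi\,dv,\qquad \mathcal Q[\psi]=\iint_{e<0}\mu\,(\mathcal P\psi)^2\,dx\,dv.
$$

Then $\mathcal H_\theta$ is symmetric, and $\mathcal H_\theta[\psi]=\mathcal H_0[\psi]+\theta\mathcal Q[\psi]$. The next lemma is also proved in Appendix A.

**Lemma 3.** *The operator $\mathcal K_\nu=\mathcal H_{\chi(\nu)}+\partial_x^2-\kappa^2$ is compact from $H^1$ to $L^2$. As $k\to0$ the following hold, uniformly for $\nu$ in compact subsets of $(0,\infty)$.*

1. *$\mathcal A\psi\to\mathcal H_{\chi(\nu)}\psi$ in $L^2$ for each $\psi\in C_c^\infty$.*
2. *$\lambda^{-1}\mathcal A\phi'\to b$ in $L^2$, and $\lambda^{-2}\langle\phi',\mathcal A\phi'\rangle\to M-S/\nu^2$.*
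3. *For some $\delta>0$ and all small $k$, we have $\langle\psi,(\mathcal A-\mathcal K_\nu)\psi\rangle\ge\delta\|\psi\|_{H^1}^2$ on $H^1$.*

**Corollary 1 (Normal form).** *On $\mathbb R\oplus H^1_{\rm even}$ consider the quadratic form*

$$
\mathbf H(\nu)[a,\psi]=\Big(\frac S{\nu^2}-M\Big)a^2+2a\langle b,\psi\rangle+\mathcal H_{\chi(\nu)}[\psi]. \tag{11}
$$

*If $\mathbf H(\nu_*)$ has a nontrivial kernel for some $\nu_*>0$, then for every small $k>0$ there is a growing mode with $\lambda=\nu_*k+o(k)$.*

*Proof.* Let $X=\mathbb R\oplus\{\psi\in H^1:\langle\psi,\phi'\rangle=0\}$ and $\mathcal R(a,\psi)=(-a,\mathcal R\psi)$. For $k>0$, let $\mathcal B_k(\nu)$ represent the form

$$\big\langle\tilde a\phi'/\lambda+\tilde\psi,\ \mathcal A(a\phi'/\lambda+\psi)\big\rangle.$$

The factor $1/\lambda$ is the scaling appropriate to a Jordan chain of length two. By Lemma 2, $\mathcal R\mathcal B_k$ is symmetric, and $\langle\phi',\mathcal A\psi\rangle=-\langle\mathcal R\psi,\mathcal A\phi'\rangle$.

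Since $b$ is even, Lemma 3 gives hypothesis 2 of Proposition 1, with $\mathcal B_0$ representing

$$(M-S/\nu^2)\,a\tilde a+a\langle b,\tilde\psi\rangle-\tilde a\langle b,\psi\rangle+\langle\tilde\psi,\mathcal H_{\chi(\nu)}\psi\rangle.$$

In the quadratic form of $\mathcal B_k$ the cross terms cancel up to $o(1)|a|\|\psi\|$. So hypothesis 1 holds with $\mathcal K=(M-S/\nu^2-1)\oplus\mathcal K_\nu$.

The operator $\mathcal P$ annihilates odd functions of $x$. Hence $\mathcal R\mathcal B_0(\nu)$ is the direct sum of $\mathbf H(\nu)$ and of $-\mathcal L$ on the odd functions orthogonal to $\phi'$. The second summand has no kernel. For the first,

$$\mathbf H'(\nu)[a,\psi]=-2S\nu^{-3}a^2+\chi'(\nu)\mathcal Q[\psi],\qquad \chi'<0.$$

Suppose this vanishes on a null vector of $\mathbf H(\nu_*)$. Then $a=0$ and $\mu\,\mathcal P\psi=0$. As $\mu'=0$ almost everywhere on the zero set of $\mu$, we get $\mathcal L\psi=0$. Since $\psi$ is even, $\psi=0$. This verifies hypothesis 3, and Lemma 2 supplies the mode. ∎

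## 3. Roots of the Normal Form

It remains to find a root of (11) in each case of Theorem 1. The form $\mathbf H(\nu)$ is a compact perturbation of a coercive form, and it is norm continuous in $\nu$. Its index is therefore finite and can change only at a root.

### 3.1. Standing and slow holes

If $c=0$, then $F'$ is odd and $b=0$. So $(1,0)$ is a null vector at $\nu^2=S/M$. Formula (7) is derived in Appendix B.

For $c\ne0$ we use the identity

$$1-s=\frac1\pi\int_{e<0}\frac{\sqrt{2|e|}}{u^2+2|e|}\,dv,$$

in which $u$ is a fixed parameter. It follows from the substitution $v=\sqrt{2\phi}\sin\vartheta$. By (6), $b=\int_{e<0}\eta(e)\,dv$, where $\eta(e)$ is the average of the even part of $F'$ against a Poisson kernel. Thus

$$|\eta|\le|c|\sup|g''|=|c|/\sqrt{2\pi}.$$

Since $\langle b,\psi\rangle=\iint_{e<0}\eta\,\mathcal P\psi$, condition (a) and the Cauchy–Schwarz inequality give $\langle b,\psi\rangle^2\le\theta M\mathcal Q[\psi]$ for some $\theta<1$.

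Let $J$ be the index of $\mathcal H_0[\psi]+\langle b,\psi\rangle^2/M$ on even functions. As $\nu\to0$ we have $\chi(\nu)\to1$. Minimizing over $a$, we find for small $\nu$

$$\mathbf H(\nu)[a,\psi]\ge\mathcal H_0[\psi]+\chi(\nu)\mathcal Q[\psi]-\frac{\langle b,\psi\rangle^2}{S/\nu^2-M}\ge\mathcal H_0[\psi]+\frac{\langle b,\psi\rangle^2}{M}.$$

So the index of $\mathbf H(\nu)$ is at most $J$ for small $\nu$. As $\nu\to\infty$, the form converges in norm to

$$-M\big(a-\langle b,\psi\rangle/M\big)^2+\mathcal H_0[\psi]+\langle b,\psi\rangle^2/M,$$

which has index $J+1$. Hence there is a root.

### 3.2. Moving holes of arbitrary speed

**Proposition 2.** *Under condition (b) or (c), the form $\mathcal H_1$ is coercive on $H^1_{\rm even}$.*

This completes the proof of Theorem 1. Indeed, it makes $\mathbf H(\nu)$ coercive for small $\nu$, while $\mathbf H(\nu)[1,0]=0$ at $\nu^2=S/M$. The first $\nu$ at which coercivity fails is a root.

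The operator $\mathcal L$ has a negative direction among even functions but none among odd ones. The proof passes from the first class to the second by subtracting a running mean. This substitution was suggested by the interpolation curve that Delgadino, Yan and Yao [3] introduced for aggregation–diffusion equations.

*Proof.* In case (b) take $\theta=1$ and $\sigma=(1+\phi)^{-1}$. In case (c) take $\theta=0$ and $\sigma=\phi^{-1/2}$. In both cases $\mu'+\theta\mu\ge0$, and $\sigma^2\phi$ is nondecreasing in $\phi\in(0,\phi_0]$.

For even $\psi\in C_c^\infty$ and $x>0$, set

$$E=-\phi',\quad \Sigma=\int_0^x\sigma,\quad \rho=\frac\sigma\Sigma,\quad \ell=\frac{\partial_x\sigma}{\sigma},\quad m=\frac1\Sigma\int_0^x\sigma\psi,\quad z=\psi-m.$$

Then

$$m'=\rho z,\qquad \rho'=\ell\rho-\rho^2,\qquad \psi^2-z^2=m^2+2mz=(\Sigma m^2)'/\sigma. \tag{12}$$

We have $z=O(x^2)$ at the origin, and $m=-z=\text{const}/\Sigma$ beyond the support of $\psi$. Hence the boundary terms at $0$ and $\infty$ vanish in the integrations by parts below.

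*Step 1: a single orbit.* Fix $e<0$, with turning point $R>0$. Time along the orbit is measured by $\omega\,dx$, where $\omega=(2(e+\phi))^{-1/2}$. Since $\sigma^2(e+\phi)=\sigma^2\phi\,(1+e/\phi)$, the ratio $\omega/\sigma$ is nondecreasing on $(0,R)$.

Subtracting the constant $m(R)$ from $\psi$ does not change $z$. So (12) gives

$$\int_0^R\omega\big[(\psi-m(R))^2-z^2\big]dx=-\int_0^R(\omega/\sigma)'\,\Sigma\,(m-m(R))^2dx\le0.$$

There is no boundary term at $R$, because $\omega=O((R-x)^{-1/2})$. The mean minimizes the quadratic deviation, so $\mathcal P(\psi^2)-(\mathcal P\psi)^2\le\mathcal P(z^2)$, with $z$ extended evenly. Using (4), we obtain

$$\tfrac12\mathcal H_\theta[\psi]\ge\int_0^\infty\big[\psi'^2+n'(\phi)z^2+(V+\theta n_t)(\psi^2-z^2)\big]dx.$$

*Step 2: the translation mode.* Let $Z=z'-(E'/E)z$. Since $E''=n'(\phi)E$, we have $\int_0^\infty(z'^2+n'z^2)=\int_0^\infty Z^2$. Since $\psi'=z'+\rho z$, we also have $\int_0^\infty(\psi'^2-z'^2)=\int_0^\infty(\rho^2-\rho')z^2$. Therefore

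$$\tfrac12\mathcal H_\theta[\psi]\ge\int_0^\infty\big[Z^2+(2\rho-\ell)\rho z^2+(V+\theta n_t)(\psi^2-z^2)\big]dx. \tag{13}$$

*Step 3: case (c).* Here $\ell=-\phi'/(2\phi)$, so $\ell(t)\ge t\ell(x)/x$ for $0<t<x$. It follows that $\int_t^x\ell\ge\ell(x)(x-t)/2$, and hence

$$\frac1{\rho(x)}=\int_0^x\exp\Big(-\int_t^x\ell\Big)dt\le\frac2{\ell(x)}.$$

The second term in (13) is thus nonnegative. Integrating the third by parts with (12) gives

$$\tfrac12\mathcal H_1[\psi]\ge\tfrac12\mathcal H_0[\psi]\ge\int_0^\infty\partial_\phi(\sqrt\phi\,V)\,E\,\Sigma\,m^2\,dx. \tag{14}$$

*Step 4: case (b).* Here $V+n_t=K-E'$, with $K$ as in Lemma 1. From (12) and the identity $2E'z=(Ez)'-EZ$,

$$
\begin{aligned}
\int_0^\infty K(\psi^2-z^2)&=\int_0^\infty\partial_\phi\big((1+\phi)K\big)E\,\Sigma\,m^2,\\
-\int_0^\infty E'(m^2+2mz)&=\int_0^\infty\big(2E\rho mz+E\rho z^2+EmZ\big).
\end{aligned}
$$

The right side of (13) therefore equals

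$$\int_0^\infty\Big[\big(Z+\tfrac12Em\big)^2+2\big(\rho z+\tfrac12Em\big)^2+(E-\ell)\rho z^2+E\,Y\,m^2\Big]dx,$$

where

$$Y=\partial_\phi\big((1+\phi)K\big)\,\Sigma-\tfrac34E.$$

The third term is nonnegative because $\ell=E/(1+\phi)$.

To estimate $Y$, note that $\int_0^\phi(n_t-q)=\phi'^2/2\ge0$. Also $q/\sqrt\phi$ is decreasing, by Lemma 1. Hence

$$2\phi\,n_t\ge\int_{e<0}\mu v^2dv=\int_0^\phi n_t\ge\int_0^\phi q\ge\tfrac23\phi\,q.$$

So $E'=q-n_t\le\frac23q\le\frac23q(1)$, and $E\le\frac23q(1)x$. On the other hand $\Sigma\ge x/2$. Since $K$ is concave and nondecreasing,

$$\partial_\phi\big((1+\phi)K\big)\ge K+(1-\phi)K'\ge K(1)=V(1)+q(1).$$

Together these give $Y\ge xV(1)/2$, and so

$$\mathcal H_1[\psi]\ge V(1)\int_0^\infty xE\,m^2\,dx. \tag{15}$$

*Step 5: coercivity.* By density and Fatou's lemma, (14) and (15) extend to all even $\psi\in H^1$. Their weights are positive by Lemma 1, and $m\equiv0$ forces $\psi\equiv0$. Thus $\mathcal H_1$ is positive definite. It is a compact perturbation of $-\partial_x^2+\kappa^2$, so it is coercive. ∎

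## 4. Conclusion

We have derived a normal form for the breakup of the translational Jordan chain of an electron hole, and shown that it yields a real unstable eigenvalue of order $k$. Theorem 1 settles the linear question for all standing holes. It also settles it for all holes with $\mu'+\mu\ge0$ and $\phi_0\le1$, which include Schamel's holes in that amplitude range at every speed.

Corollary 1 applies to every hole of Definition 1, but for moving holes outside conditions (a)–(c) we have not shown that (11) has a root. We have not proved nonlinear instability. It would also be interesting to include mobile ions, or a magnetic field, which simulations show to be stabilizing [15].

## Appendix A. Estimating averages along orbits

Up to a null set, the phase plane is the union of the closed orbits, labeled by $e\in(-\phi_0,0)$, and the open orbits, labeled by $u\ne0$. We have $dx\,dv=de\,dt$, with $de=|u|\,du$ on the open orbits. Let $\|p\|_o$ be the $L^2(dt)$ norm of $p$ on the orbit $o$. Let $d\varrho$ be the finite measure equal to $de$ on closed orbits and to $|u|^{-1/2}\exp(-|u|)\,du$ on open ones. Then

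$$\Big\|\int(f+|f_e|)\,|p|\,dv\Big\|^2\le C\int\|p\|_o^2\,d\varrho. \tag{16}$$

To see this, test against $\xi\in L^2(\mathbb R)$ and apply the Cauchy–Schwarz inequality with the following bounds.

- On open orbits, $\|\xi\|_o\le|u|^{-1/2}\|\xi\|$ and $|u|(f+|f_e|)\le C\exp(-|u|)$.
- On closed orbits, $f+|f_e|$ is bounded and $\int\|\xi\|_o^2\,de\le2\sqrt{2\phi_0}\,\|\xi\|^2$.

On each orbit, $\mathcal T^\gamma$ is the Fourier multiplier in $t$ with symbol $\hat\gamma(\cdot/k)$, where $\hat\gamma(\omega)=\int_0^\infty\gamma(r)e^{-i\omega r}dr$. By the Riemann–Lebesgue lemma,

$$\|\mathcal T^\gamma p\|_o\le\|\gamma\|_{L^1}\|p\|_o,\qquad \Big\|\mathcal T^\gamma p-\Big(\int_0^\infty\gamma\Big)\mathcal Pp\Big\|_o\to0\quad(k\to0). \tag{17}$$

The convergence is uniform for $\gamma$ in compact subsets of $L^1$, which gives the uniformity in $\nu$ below. On a closed orbit it holds in operator norm, because the nonzero frequencies are bounded away from zero.

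*Proof of Lemma 2.* We have $\|v\psi'\|_o^2\le C(1+|u|)\|\psi'\|^2$. So (16) and (17) bound the term with $f_e$ in the first line of (10). For the other term, the Cauchy–Schwarz inequality and the invariance of $f\,dx\,dv$ give

$$\Big\|\int f\,|\mathcal T^\gamma\psi|\,dv\Big\|\le(\sup n)\,\|\gamma\|_{L^1}\|\psi\|.$$

Both bounds depend on the kernel $\gamma$ only through its $L^1$ norm, which gives continuity in $\nu$.

Applied to (8) with absolute values, the same bounds show that $h\in L^2_xL^1_{v,w}$ and justify the integration in $w$. If $\mathcal A\psi=0$, then $\psi\in H^2$ and (5) holds.

Finally, the map $(x,v)\mapsto(-x,v)$ preserves $f$ and $f_e$ and reverses the flow. Hence

$$\iint f_e\,(\mathcal R\tilde\psi)\,(\psi\circ\Phi_{-t})\,dx\,dv$$

is symmetric in $\psi,\tilde\psi\in C_c^\infty$, and the same holds with $f$ in place of $f_e$. The symmetry claim follows by density. ∎

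*Proof of Lemma 3.* Let $\tau(e)$ be the period of a closed orbit. Then $\|\psi\|_o^2\le\tau\|\psi\|_\infty^2$, and $\int\tau\,de$ is finite, being the area of the trapped region. By (16), (17) and dominated convergence, the closed-orbit part of the last integral in (10) converges to $\mathcal H_{\chi(\nu)}-\mathcal L$ in the norm of operators $H^1\to L^2$.

A sequence converging weakly to zero in $H^1$ is uniformly bounded and tends to zero locally uniformly. Dominated convergence then shows that $\mathcal H_\theta-\mathcal L$ is compact. So is multiplication by $n'(\phi)-\kappa^2$, and hence so is $\mathcal K_\nu$.

*Part 1.* On open orbits $\|\psi\|_o^2\le\int\psi^2(2\phi)^{-1/2}dx$, a finite bound independent of $u$. By (16) and (17), their contribution tends to zero.

*Part 2.* On every orbit, $\|d\|_o^2\le2\int\sqrt{2\phi}\,dx$ and $\mathcal Pd=0$. Since $\mathcal L\phi'=0$, $\alpha(0)=\nu$ and $\beta(0)=0$, identity (9) gives

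$$\mathcal A\phi'=k^2\phi'+k\nu b+k\int\big(f_e\,\mathcal T^{\alpha'}d+f\,\mathcal T^{\beta'}d\big)\,dv.$$

The last integral tends to zero in $L^2$, by (16) and (17). Using (9) twice and the skew symmetry of $\mathcal D$, we also find

$$\int_o\phi'\,\mathcal T^\gamma\phi'\,dt=-k^2\int_od\,\big(\gamma'(0)d+\mathcal T^{\gamma''}d\big)\,dt.$$

Now $\alpha'(0)=1-\nu^2$ and $\beta'(0)=1$, and $(f+|f_e|)\,de$ is a finite measure on the orbits. Dominated convergence yields

$$k^{-2}\langle\phi',\mathcal A\phi'\rangle\to\|\phi'\|^2-(1-\nu^2)M-\iint fd^2=\nu^2M-S.$$

*Part 3.* By density we may take $\psi\in C_c^\infty$. Let $B_u^\gamma=\int_o\psi\,\mathcal T^\gamma\psi\,dt$ on the open orbit $u$. The orbit $-u$ is its time reversal, so $B^\gamma_{-u}=B_u^\gamma$. The contribution of the open orbits to $\langle\psi,\mathcal A\psi\rangle$ through the last integral in (10) is therefore

$$2\int_0^\infty u\,\big(\bar F B_u^\beta-\Lambda B_u^\alpha\big)\,du. \tag{18}$$

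The odd part of $f_e$, which is singular at $u=0$, has dropped out.

For $u>0$ and $v(x)=\sqrt{u^2+2\phi(x)}$,

$$B_u^\gamma=\iint_{x'<x}\frac{\psi(x)\psi(x')}{v(x)v(x')}\;k\,\gamma\Big(k\int_{x'}^x\frac{dy}{v(y)}\Big)\,dx\,dx'.$$

We compare this with the free expression, in which $v$ is replaced by $u$. Fix $u$. Then $1/u-1/v\in L^1\cap L^2$, and $|\gamma|+|\gamma'|\le Ce^{-r}$ for $\gamma=\alpha,\beta$.

Replacing the argument of $\gamma$ by $k(x-x')/u$ changes the kernel by at most $C_uk^2e^{-k(x-x')/u}$. By Young's inequality this changes the form by $O(k)\|\psi\|^2$. Next, convolution with $k\gamma(k\,\cdot/u)$ and its adjoint map $L^2$ to $L^\infty$ with norm $O(k^{1/2})$. So replacing each factor $1/v$ by $1/u$ changes the form by $O(k^{1/2})\|\psi\|^2$.

Both $uB_u^\gamma$ and its free version are bounded by $C\|\psi\|^2$, uniformly in $u$ and $k$. By dominated convergence in $u$, the expression (18) differs from its free version by $o(1)\|\psi\|^2$.

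The free version is a Fourier multiplier in $x$. At frequency $\xi=k\omega$, using $\hat\alpha(\omega)=1-i\omega\hat G(\omega)$, its symbol is

$$
\begin{aligned}
\int\big(\bar F\,\hat\beta(u\omega)-\Lambda\,\hat\alpha(u\omega)\big)\,du
&=-\kappa^2+(1+\omega^2)\int_0^\infty r\cos(c\omega r)\,e^{-\nu r-(1+\omega^2)r^2/2}dr\\
&=-\kappa^2+\operatorname{Re}\chi(\zeta),\qquad \zeta=\frac{\nu-ic\omega}{\sqrt{1+\omega^2}}.
\end{aligned}
$$

Collecting terms,

$$\langle\psi,(\mathcal A-\mathcal K_\nu)\psi\rangle=\int\big(\xi^2+k^2+\operatorname{Re}\chi(\zeta)\big)|\hat\psi|^2d\xi+o(1)\|\psi\|^2_{H^1},$$

where $\hat\psi$ is the unitary Fourier transform. The point $\zeta$ stays in the compact rectangle $0\le\operatorname{Re}\zeta\le\nu$, $|\operatorname{Im}\zeta|\le|c|$. By Lemma 1, $\operatorname{Re}\chi$ has a positive minimum there. ∎

## Appendix B. Computing the coefficients

We have $\int f_ev^2dv=\int v\,\partial_vf\,dv=-n$. Expanding $d^2=v^2+(u^2-2uv)$ and using $dv=s\,du$ on the open orbits gives

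$$\int f_e\,d^2\,dv=-n+\int uF'(s-2)\,du=1-n+\int\Lambda u^2(1-s)\,du.$$

Since $\int(1-n)\,dx=0$, Lemma 1 gives

$$M=\int(q-2\phi q')\,dx>0.$$

For $c=0$ this is, up to sign, the coefficient in the hole momentum balance of Hutchinson and Zhou [8].

Next, $\partial_\phi\int fv^2dv=n$. Poisson's equation then gives $\int fv^2dv-\int Fu^2du=\phi+\frac12\phi'^2$. Expanding $d^2$ as before,

$$\int f\,d^2\,dv=\tfrac12\phi'^2+\phi-\int Fu^2(1-s)\,du\ \ge\ \tfrac12\phi'^2+\phi\,q, \tag{19}$$

because $u^2(1-s)=2\phi s^2/(1+s)\le\phi s$. Since $\mu\ge0$,

$$\int\phi\,q\,dx\ge\int\phi(1-n)\,dx=\|\phi'\|^2.$$

Substituting into (6) yields

$$S\ge M+\tfrac12\|\phi'\|^2.$$

When $c=0$ we have $\Lambda=F$, so the equality in (19) gives $S=\int(\phi-\frac12\phi'^2)\,dx$. This is (7).
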